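\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=(\alph*)}

\title{Rotation Frames and the Locality of Hamiltonian Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

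\begin{document}
\maketitle

\begin{abstract}
For integrable systems with two degrees of freedom and a circle action, Efstathiou, Giacobbe, Marde\v si\'c and Sugny wrote the monodromy as a sum of residues of a closed 1-form. We prove a residue formula for the whole monodromy matrix in any number of degrees of freedom, with no symmetry and no transversality assumption. Suitable forms always exist, and we find the least possible number of their poles. Near any singular fiber, however degenerate, the poles can be confined to an arbitrarily small neighborhood of the critical points, and the monodromy depends only on the symplectic germ of the system along these points. We show that the underlying oriented smooth germ suffices for two degrees of freedom, but not for three or more. For noncompact fibrations it follows that all compactifications have the same monodromy.
\end{abstract}

\section{Introduction}
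\label{sec/intro}

An integrable Hamiltonian system with $n$ degrees of freedom is a smooth map $F=(F_1,\dots,F_n):\M\to\R^n$ on a symplectic manifold of dimension $2n$, with $\{F_j,F_l\}=0$. A \emph{Liouville torus} is a compact connected component of a fiber that contains no critical point. Such components are $n$-tori, and they form a locally trivial bundle \cite{Arnold}. Carrying a homology basis along a closed path $\Gamma$ of Liouville tori produces a matrix $M\in\mathrm{SL}(n,\Z)$. This matrix is the \emph{monodromy}, and it obstructs the existence of global action variables \cite{Duistermaat}. If the fibers are compact and connected, $\Gamma$ is just a closed path of regular values.

Efstathiou, Giacobbe, Marde\v si\'c and Sugny \cite{EGMS} obtained a residue formula for $M$ when $n=2$ and $F$ is invariant under a Hamiltonian circle action with momentum $J$. In that case $M=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. They use a \emph{rotation form}, that is, a closed 1-form $\vartheta$ with $\vartheta(X_J)=1$, defined outside a polar set. If the polar set is two-dimensional and satisfies their transversality conditions, their Theorem~1 gives
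\begin{equation}\label{eq/old}
k=\frac1{2\pi}\sum_\delta\oint_\delta\vartheta ,
\end{equation}
with one small loop $\delta$ around each of the finitely many polar orbits over $\Gamma$. They also show that, near a focus-focus fiber, the computation can be done in a ball around the critical point.

Later general formulas retain a large symmetry. Efstathiou and Martynchuk \cite{EM} treat systems with a $\T^{n-1}$ action. For $n=2$ and a circle action there are approaches through Seifert manifolds \cite{ME}, Morse theory \cite{MBE}, and residues on spectral curves \cite{GSM}; see the survey \cite{survey}. With less symmetry, monodromy has been computed case by case. A recent instance is a Tavis--Cummings system with $n=3$ and only a circle action \cite{TC}. Its monodromy was found numerically and matched with the Picard--Lefschetz monodromy of a local model.

In this article we drop the symmetry, the restriction on $n$, and the transversality conditions. We replace the rotation form by a \emph{rotation frame} (Definition~\ref{def/frame}). This consists of $n$ closed 1-forms, defined outside a closed polar set $\Pi$, which give a basis of the first cohomology of at least one pole-free torus of the path. Such tori are called \emph{admissible}. To the poles between two admissible tori we attach a \emph{residue matrix}, which is an integral over the boundary of a neighborhood of these poles, see Eq.~\eqref{eq/res}.

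By a \emph{singular fiber} we mean a compact connected fiber $K=F^{-1}(\bar v)$ whose set $\Sigma$ of critical points is nonempty. The critical points may be degenerate and non-isolated, and nearby fibers may be disconnected. Our main result is the following.

\begin{theorem}\label{thm/main}
Let $F$ be an integrable system with $n$ degrees of freedom, and let $\Gamma$ be a closed path of Liouville tori with monodromy $M$.
\begin{enumerate}
\item Let $\vartheta$ be any rotation frame along $\Gamma$. Cut $\Gamma$ at admissible tori $T_0,T_1,\dots,T_m=T_0$, where $m\ge1$, and let $R_i$ be the residue matrix of the poles between $T_{i-1}$ and $T_i$. Then
\begin{equation}\label{eq/main}
AMA^{-1}=(I+R_m)\cdots(I+R_1),
\end{equation}
where $A$ is the period matrix of $\vartheta$ on $T_0$.
\item There is a rotation frame whose polar set consists of exactly $r=\rank(M-I)$ disjoint tori of dimension $n-1$, each contained in one Liouville torus. This number is optimal: the polar set of every rotation frame satisfies $\dim\check H^{n-1}(\Pi;\R)\ge r$.
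\item Let $K$ be a singular fiber and $U$ any neighborhood of its critical set. If $\Gamma$ is close enough to $K$, the frame in (b) can be chosen with all its poles in $U$.
\end{enumerate}
\end{theorem}

\begin{remark}
With a circle action and $n=2$, the factors in Eq.~\eqref{eq/main} commute and the product reduces to the sum \eqref{eq/old}, see Section~\ref{sec/circle}. The formula can also be evaluated with forms that are defined only near $\Sigma$, see Proposition~\ref{prop/ext}.
\end{remark}

Part (c) suggests that the regular part of a singular fiber has no influence on the monodromy. Our second result proves this.

\begin{theorem}\label{thm/local}
Let $K$ and $K'$ be singular fibers of two integrable systems $F$ and $F'$ over the same value $\bar v$. Let $\Phi:U\to U'$ be a symplectomorphism between open neighborhoods of their critical sets, with $F'\circ\Phi=F$.
\begin{enumerate}
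\item Let $(T_s)$ and $(T'_s)$ be closed paths of Liouville tori, close enough to $K$ and $K'$, with $\Phi(T_s\cap U)=T'_s\cap U'$ for all $s$. Then their monodromies are conjugate by an isomorphism $H_1(T_0;\Z)\to H_1(T'_0;\Z)$ that depends only on the initial tori. In particular, if $F$ and $F'$ have connected fibers, they have isomorphic monodromy representations near $\bar v$.
\item If no regular orbit in $K$ is diffeomorphic to $\T^{n-1}\times\R$, then the germ of $\Phi$ along the critical set extends uniquely to a symplectomorphism between saturated neighborhoods of $K$ and $K'$ that takes $F$ to $F'$.
\end{enumerate}
\end{theorem}

The hypothesis in (b) cannot be dropped, because of the semi-global invariants of a focus-focus fiber \cite{San}. In Proposition~\ref{prop/sharp} we show that (a) is sharp in two ways. The symplectic form can be replaced by an orientation when $n=2$, but not when $n\ge3$. Moreover, the critical set cannot be replaced by the compact orbits of the fiber.

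Several ingredients come from earlier work. Theorem~\ref{thm/main}(a) rests on Stokes' theorem, as does Eq.~\eqref{eq/old}, and its factors are reminiscent of the cuts in almost toric base diagrams \cite{Symington}. The matrix factorization used for (b) goes back to Dieudonn\'e \cite{Dieudonne}. Splitting a fibration into a local part and a trivial part is the basic step of Picard--Lefschetz theory \cite{AGV}, and it was applied to particular Lagrangian singularities in Refs.~\cite{San,Castano,EGMS}. Continuing periods from a singular fiber to obtain a torus action is an idea used by Zung \cite{Zung1,Zung2}. What lets us treat all singularities at once is that the trivial part can always be built from finitely many explicit pieces (Proposition~\ref{prop/handles}). These pieces either have cores of codimension at least two, which cycles can avoid, or carry $n-1$ invariant cycles.

The paper is organized as follows. Section~\ref{sec/frames} introduces rotation frames and proves Theorem~\ref{thm/main}(a) and (b). Section~\ref{sec/examples} contains examples. Section~\ref{sec/local} proves Theorem~\ref{thm/main}(c) and Theorem~\ref{thm/local}, and examines their sharpness. Section~\ref{sec/noncompact} deals with noncompact fibers and computes a monodromy of order four. Section~\ref{sec/discussion} concludes.

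\section{Monodromy and Rotation Frames}
\label{sec/frames}

\subsection{The Period Lattice}

Let $\varphi^t$, $t\in\R^n$, be the joint flow of $X_{F_1},\dots,X_{F_n}$. It acts transitively on a Liouville torus $T$, and its stabilizer is a lattice $\Lambda_T\subset\R^n$. On the regular part of any fiber we define the closed $\R^n$-valued \emph{time form} $\tau$ by $\tau(\sum t_jX_{F_j})=t$. The map $c\mapsto\oint_c\tau$ identifies $H_1(T;\Z)$ with $\Lambda_T$. Under this identification, transport of homology becomes continuous continuation of lattice vectors.

Let $\Gamma=(T_s)_{s\in\R/\Z}$ be a smooth closed path of Liouville tori, and let $E=\{(s,p):p\in T_s\}$ be the corresponding bundle. We orient the tori by $(X_{F_1},\dots,X_{F_n})$, and $E$ by $\partial_s$ followed by these fields. Let the columns of $B(s)$, $s\in\R$, be a continuous positively oriented basis of $\Lambda_{T_s}$. The monodromy matrix is defined by $B(s+1)=B(s)M$. Since the tori are connected, $E$ has a section $\sigma$. With $\T^n=(\R/2\pi\Z)^n$, the map $(s,\theta)\mapsto\varphi^{B(s)\theta/2\pi}(\sigma(s))$ gives
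\begin{equation}\label{eq/model}
E\simeq(\R\times\T^n)\,\big/\,(s+1,\theta)\sim(s,M\theta).
\end{equation}

\subsection{Rotation Frames and their Residues}

\begin{definition}\label{def/frame}
Let $\Pi\subset E$ be closed, and let $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ be closed 1-forms on $E\setminus\Pi$. A torus $T$ of the path is \emph{admissible} if it is disjoint from $\Pi$ and
\[
V(T)=\int_T\vartheta_1\wedge\dots\wedge\vartheta_n\neq0 .
\]
We call $\vartheta$ a \emph{rotation frame}, with \emph{polar set} $\Pi$, if at least one torus is admissible.
\end{definition}

Usually the forms are restrictions of forms defined on phase space. For a positive basis $\gamma_1,\dots,\gamma_n$ of $H_1(T;\Z)$, the \emph{period matrix} is $A_{jl}=\frac1{2\pi}\oint_{\gamma_l}\vartheta_j$. We have $V(T)=(2\pi)^n\det A$.

Consider an arc of $\Gamma$ from an admissible torus $T_-$ to an admissible torus $T_+$. If $T_-=T_+$, we cut $E$ open along this torus. The part $E'$ of $E$ over the arc is a product of an interval with $T_-$. Let $p:E'\to T_-$ be the projection. On $T_-$ put
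\[
\eta_l=(-1)^{l-1}\,\vartheta_1\wedge\dots\wedge\widehat{\vartheta_l}\wedge\dots\wedge\vartheta_n ,
\]
where the hat marks an omitted factor. Choose a compact neighborhood $W$ of $\Pi\cap E'$ with smooth boundary, contained in the interior of $E'$. The \emph{residue matrix} of the arc is
\begin{equation}\label{eq/res}
R_{jl}=\frac1{V(T_-)}\int_{\partial W}\vartheta_j\wedge p^*\eta_l .
\end{equation}

\begin{lemma}\label{lem/jump}
Let $A_-$ be the period matrix in a basis of $H_1(T_-;\Z)$, and let $A_+$ be the period matrix on $T_+$ in the transported basis. Then $A_+=(I+R)A_-$. In particular, $R$ does not depend on $W$ or $p$, and $V(T_+)=\det(I+R)\,V(T_-)$.
\end{lemma}

\begin{proof}
Put $G=A_+A_-^{-1}$. On $T_+$ we have $[\vartheta_j]=\sum_iG_{ji}\,p^*[\vartheta_i|_{T_-}]$, since both sides have the same periods. On $T_-$ we have $\vartheta_i\wedge\eta_l=\delta_{il}\,\vartheta_1\wedge\dots\wedge\vartheta_n$. Stokes' theorem for the closed form $\vartheta_j\wedge p^*\eta_l$ on $E'\setminus\inte W$ therefore gives
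\[
\int_{\partial W}\vartheta_j\wedge p^*\eta_l
=\int_{T_+}\vartheta_j\wedge p^*\eta_l-\int_{T_-}\vartheta_j\wedge\eta_l
=(G_{jl}-\delta_{jl})\,V(T_-). \qedhere
\]
\end{proof}

If the poles lie in finitely many tori, the arcs that contain them can be taken arbitrarily short. The integrals \eqref{eq/res} then involve only the forms near the poles, and the normalizations $V$ follow recursively from the first one.

In row $j$ it is enough to enclose the poles of $\vartheta_j$. Suppose that these form a closed connected orientable hypersurface $P$ of one torus. Take for $W$ the product of a disk with $P$. Then
\begin{equation}\label{eq/simple}
R_{jl}=\frac1{V(T_-)}\oint_\delta\vartheta_j\int_{P^-}\eta_l ,
\end{equation}
where $P^-=p(P)$ and $\delta$ is a small loop around $P$, oriented so that $\delta\times P=\partial W$. Disjoint hypersurfaces contribute additively.

\subsection{Proof of Theorem~\ref{thm/main}(a) and (b)}
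\label{sec/proof}

After one turn along $\Gamma$, the period matrix in the transported basis is $AM$. By Lemma~\ref{lem/jump} it is also $(I+R_m)\cdots(I+R_1)A$. This proves (a).

For the lower bound in (b), apply (a) with $m=1$. Then $\rank R=r$. The \v Cech group $\check H^{n-1}(\Pi;\R)$ is the direct limit of the cohomology groups of the neighborhoods of $\Pi$. Consider the linear map
\[
\R^n\to\check H^{n-1}(\Pi;\R),\qquad \xi\mapsto\Bigl[\sum_l\xi_l\,p^*\eta_l\Bigr].
\]
If $\xi$ is in its kernel, then $\sum\xi_l\,p^*\eta_l$ is exact on a neighborhood of some choice of $W$. Equation~\eqref{eq/res} then expresses $R\xi$ by integrals of exact forms over $\partial W$, so $R\xi=0$. Hence the map has rank at least $r$.

To construct the frame we need the following classical fact.

\begin{lemma}\label{lem/fact}
Let $M\in\mathrm{GL}(n,\Q)$, $N=\ker(M-I)$ and $r=\rank(M-I)$. Then $M=G_r\cdots G_1$, where each $G_i\in\mathrm{GL}(n,\Q)$ fixes $N$ pointwise and $\rank(G_i-I)=1$.
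\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Take $x\in\Q^n\setminus N$. Then $Mx\notin N$, so there is a rational linear form $\mu$ that vanishes on $N$, with $\mu(x)=1$ and $\mu(Mx)\neq0$. The matrix $G=I+(Mx-x)\mu$ has determinant $\mu(Mx)\ne0$. The matrix $G^{-1}M$ fixes $N$ and $x$, and differs from $M$ by a matrix of rank one. Hence $\rank(G^{-1}M-I)=r-1$, and the induction hypothesis applies to $G^{-1}M$.
\end{proof}

Put $A_0=I$ and $A_i=G_i\cdots G_1$. The difference $A_i-A_{i-1}=(G_i-I)A_{i-1}$ has rank one and vanishes on $N$. Write it as $b_i\nu_i$, where $b_i$ is a rational column and $\nu_i$ is a primitive integer row that vanishes on $N$. Let $\chi_i(s)$ be a smooth nondecreasing function that passes from $0$ to $1$ within a compact subinterval of $(\frac{i-1}r,\frac ir)$ and equals $\frac12$ at a single point $s_i$. On $[0,1]\times\T^n$ define the vector-valued closed form
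\begin{equation}\label{eq/frame}
\vartheta=d\theta+\sum_{i=1}^r b_i\;d\arg\bigl(1-\chi_i(s)+\chi_i(s)\,e^{\ii\nu_i\theta}\bigr).
\end{equation}
It equals $d\theta$ near $s=0$ and $M\,d\theta$ near $s=1$, so it descends to $E$ by Eq.~\eqref{eq/model}. Its poles are
\[
P_i=\{s=s_i,\ \nu_i\theta=\pi\},\qquad i=1,\dots,r.
\]
Each $P_i$ is an $(n-1)$-torus, because $\nu_i$ is primitive. On a pole-free torus the period matrix is one of the invertible matrices $A_i$, so all these tori are admissible. This proves (b). \qed

\section{Examples}
\label{sec/examples}

\subsection{Systems with a Circle Action}
\label{sec/circle}

In the setting of Eq.~\eqref{eq/old}, let $\vartheta_1$ be the rotation form. The quotient of $E$ by the circle action is an oriented circle bundle over a circle, hence trivial. Let $\vartheta_2$ be the pull-back of the differential of its fiber angle. Every pole-free torus is admissible, with $|V|=4\pi^2$.

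Here $(\eta_1,\eta_2)=(\vartheta_2,-\vartheta_1)$, and the periods of these forms on a circle orbit are $(0,-2\pi)$. Since $\vartheta_2$ has no poles, Eq.~\eqref{eq/simple} shows that a polar orbit contributes
\[
\begin{pmatrix}0&\frac1{2\pi}\oint_\delta\vartheta_1\\0&0\end{pmatrix},
\]
with the appropriate orientation of $\delta$. In a basis that starts with the circle orbit, $A$ is upper triangular and unipotent. It therefore commutes with $M$, and Eq.~\eqref{eq/main} becomes Eq.~\eqref{eq/old}.

\subsection{A System with Three Degrees of Freedom}
\label{sec/quadric}

The following fibration, of a kind familiar from mirror symmetry \cite{Gross}, will be used in Section~\ref{sec/sharp}. Give
\[
\mathcal Q=\{(z_1,w_1,z_2,w_2,u)\in\C^4\times\C^*:\ z_1w_1=u-1,\ z_2w_2=u+1\}
\]
the symplectic form induced from $\C^5$. The functions $J_j=\frac12(|z_j|^2-|w_j|^2)$ generate a $\T^2$ action, whose factors act by $(z_j,w_j)\mapsto(e^{\ii t}z_j,e^{-\ii t}w_j)$. Its orbits are the level sets of $(J_1,J_2,u)$. Thus $F=(J_1,J_2,\log|u|)$ is a proper integrable system with connected fibers. Its critical points are those with $z_1=w_1=0$ or $z_2=w_2=0$. The fiber over $0$ contains two critical circles.

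The functions $\arg z_1,\arg z_2,\arg u$ are coordinates on every torus where $z_1z_2\ne0$. Take their differentials as a frame, and let $\gamma_1,\gamma_2,\gamma_3$ be the dual homology basis over $(\varepsilon,\varepsilon,0)$, $\varepsilon>0$. Let $\Gamma_1$ be the circle through this value in the plane $J_2=\varepsilon$, centered at $(0,\varepsilon,0)$. Over $\Gamma_1$ the only poles form one $\T^2$ orbit $\{z_1=0\}$, and $\oint_\delta d\arg z_1=\pm2\pi$. By Eq.~\eqref{eq/simple}, the only nonzero entry of $R$ is $R_{13}=\pm1$. The analogous circle $\Gamma_2$ gives $R_{23}=\pm1$. With suitable orientations, the monodromy along $\Gamma_1\Gamma_2$ is therefore
\begin{equation}\label{eq/quadric}
\gamma_1\mapsto\gamma_1,\qquad\gamma_2\mapsto\gamma_2,\qquad\gamma_3\mapsto\gamma_3+\gamma_1+\gamma_2,
\end{equation}
as can also be deduced from Ref.~\cite{EM}. An example without any circle action is given in Section~\ref{sec/noncompact}.

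\section{Local Monodromy}
\label{sec/local}

Let $K=F^{-1}(\bar v)$ be a singular fiber with critical set $\Sigma$. Choose a relatively compact open neighborhood $\mathcal N$ of $K$ and a ball around $\bar v$ that misses $F(\partial\mathcal N)$. We replace $\M$ by the part of $\mathcal N$ over this ball. Then $F$ is proper over the ball and the flow is complete. The sets $F^{-1}(D)$, with $D$ a small open ball around $\bar v$, form a basis of neighborhoods of $K$.

An orbit of regular points in $K$ is open in $K$ and diffeomorphic to $\T^k\times\R^{n-k}$ for some $k$. We have $k<n$, because $K$ is connected and $\Sigma\ne\emptyset$. We call the orbit \emph{cylindrical} if $k=n-1$.

\subsection{The Complement of a Neighborhood of the Critical Set}

\begin{proposition}\label{prop/handles}
Let $U$ be an open neighborhood of $\Sigma$. For $D$ small enough there are finitely many embeddings with disjoint images,
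\[
e_a:D\times\T^{k_a}\times\{x\in\R^{n-k_a}:|x|\le3\}\to F^{-1}(D),
\]
of the form
\begin{equation}\label{eq/handle}
e_a(v,\psi,x)=\varphi^{t_a(v,\psi,x)}(\sigma_a(v)),\qquad
t_a(v,\psi,x)=\frac1{2\pi}\sum_{j=1}^{k_a}\psi_j\,\ell_a^j(v)+Q_ax .
\end{equation}
Here $\sigma_a$ is a smooth section of $F$, the $\ell_a^j:D\to\R^n$ are smooth, and $Q_a$ is linear. They have the following properties.
\begin{enumerate}
\item Their images consist of regular points. For $v=\bar v$ and unrestricted $x$, Eq.~\eqref{eq/handle} parameterizes a regular orbit $O_a\subset K$, and these orbits are distinct.
\item The set $Z=F^{-1}(D)\setminus\bigcup_ae_a(\{|x|<1\})$ is contained in $U$.
\item Let $L_a(v)$ be the lattice generated by the $\ell_a^j(v)$. If $\sigma_a(v)$ and $\sigma_b(v)$ lie on one Liouville torus $T$, then $L_a(v)=L_b(v)$. Whenever $\sigma_a(v)\in T$, the lattice $L_a(v)$ is a primitive sublattice of $\Lambda_T$.
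\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many regular orbits $O_a$ meet the compact set $K\setminus U$. Choose local sections $\sigma_a$ with $\sigma_a(\bar v)\in O_a$. The map $\Psi_a(v,t)=\varphi^t(\sigma_a(v))$ is a local diffeomorphism. Hence each $\ell$ in the stabilizer $L_a$ of $\sigma_a(\bar v)$ continues to a smooth solution $t=\ell(v)$ of
\[
\Psi_a(v,t)=\sigma_a(v),
\]
and this equation has no other solutions near $(\bar v,\ell)$. Let the $\ell_a^j(v)$ continue a basis of $L_a$. Let $Q_a$ be an isomorphism of $\R^{n-k_a}$ onto a complement of the span of $L_a$.

For small $D$, Eq.~\eqref{eq/handle} defines a local diffeomorphism on $D\times\T^{k_a}\times\R^{n-k_a}$. For $v=\bar v$ it is a bijection onto $O_a$. Multiply the $Q_a$ by a large constant, so that the sets $e_a(\{|x|<1\})$ cover $K\setminus U$. A local diffeomorphism that is injective on a compact set is injective near that set. So, after shrinking $D$, the $e_a$ are embeddings with disjoint images for $|x|\le3$. The union of $U$ with the sets $e_a(\{|x|<1\})$ is a neighborhood of $K$. It contains $F^{-1}(D)$ after a further shrinking. This proves (a) and (b).

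For (c), let $S_{ab}$ be the set of values $v$ for which $\sigma_a(v)$ and $\sigma_b(v)$ lie on one Liouville torus. If $\bar v$ is not in its closure, shrink $D$ to make it empty. Otherwise, note that $\ell_a^j(v)$ fixes $\sigma_b(v)$ for $v\in S_{ab}$. Passing to the limit gives $\ell_a^j(\bar v)\in L_b$. The local uniqueness above, applied to $\Psi_b$, then gives $\ell_a^j(v)\in L_b(v)$ for $v\in S_{ab}$ near $\bar v$. By symmetry, $L_a(v)=L_b(v)$. Finally, $L_a(v)$ is primitive because $\psi\mapsto e_a(v,\psi,0)$ is injective.
\end{proof}

We call $e_a(\{|x|\le1\})$ a \emph{handle} and $e_a(\{1\le|x|\le3\})\subset Z$ its \emph{collar}. A handle is \emph{cylindrical} if $k_a=n-1$. The set $Z$ is a manifold with boundary, and its interior contains all critical points over $D$. Since $k_a<n$, every orbit over $D$ meets $\inte Z$.

A Liouville torus over $v$ that meets a handle contains the whole slice of that handle over $v$. The set of handles met is constant along a path of Liouville tori. Indeed, by properness, a small neighborhood of a Liouville torus fibered by tori is open and closed in the preimage of its base. Since the $\ell_a^j$ are single-valued on $D$, the monodromy fixes $L_a(v)$ pointwise for each handle that is met.

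\begin{lemma}\label{lem/loops}
If a Liouville torus $T$ over $D$ meets no cylindrical handle, every loop in $T$ is homotopic to a loop in $T\cap Z$. Consequently,
\[
\Lambda_T=\Bigl\{\oint_c\tau:\ c\text{ is a loop in }T\cap U\Bigr\}.
\]
\end{lemma}

\begin{proof}
The cores $\{x=0\}$ of the handles have codimension at least two in $T$. Move the loop off the cores by general position, and then push it radially in $x$ out of the handles.
\end{proof}

\subsection{Local Residues}

\begin{proof}[Proof of Theorem~\ref{thm/main}(c)]
We may assume that $U$ is open. Let $\Gamma$ lie over the ball $D$ of Proposition~\ref{prop/handles}, and take the frame \eqref{eq/frame}. Let $T$ be the torus that contains $P_i$, let $v=F(T)$, and consider a handle met by $T$.

The monodromy fixes $L_a(v)$, so $\nu_i$ vanishes on $L_a(v)$. Hence $P_i$ is invariant under translations in $\psi$. In the slice of $e_a$ over $v$ it has the form $\T^{k_a}\times X$, where $X$ is closed and nowhere dense in the ball $\{|x|\le3\}$. Choose a small closed ball in $\{|x|<1\}\setminus X$. There is a compactly supported isotopy of $\{|x|<3\}$ that expands it onto $\{|x|\le2\}$. This isotopy moves $P_i$ off the handle.

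Doing this in all handles gives an isotopy of $T$ that moves $P_i$ into $Z\subset U$. The isotopy extends to a fiber-preserving diffeomorphism of $E$, supported over a short interval around $s_i$ and isotopic to the identity on each fiber. Pushing the frame forward by these diffeomorphisms, for $i=1,\dots,r$, puts all its poles in $U$ and leaves its periods unchanged.
\end{proof}

In applications one wants to use forms that are known only near $\Sigma$. The following condition takes over the role of $\vartheta(X_J)=1$.

\begin{definition}
A \emph{local rotation form} is a closed 1-form $\beta$ on $U\setminus\Pi$, where $\Pi$ is closed in $U$ and $\Pi\cap K\subset\Sigma$, such that $\oint_c\beta=0$ for every 1-cycle $c$ in $(K\cap U)\setminus\Sigma$ with $\oint_c\tau=0$.
\end{definition}

\begin{proposition}\label{prop/ext}
Let $\beta$ be a local rotation form. For $D$ small enough, there is a closed form on $F^{-1}(D)\setminus(\Pi\cap Z)$ that agrees with $\beta$ on $Z\setminus\Pi$, up to an exact form supported in the collars.
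\end{proposition}

\begin{proof}
Over $\bar v$ the collars are compact subsets of $U\setminus\Pi$. So they contain no poles when $D$ is small. We claim that on each collar
\[
\beta=\sum_jc_j\,d\psi_j+dg
\]
for some constants $c_j$ and some function $g$. If $n-k_a\ge3$, this holds because the $\psi_j$-circles generate the first homology. If $n-k_a=2$, there is one more generator, a circle in the $x$-plane. The integral of $\tau$ over it vanishes, and hence so does that of $\beta$. If $n-k_a=1$, the collar has two components. The difference of their $\psi_j$-circles over $\bar v$ has zero $\tau$-period, so $\beta$ has the same period on both. This proves the claim.

On the image of $e_a$, now use the form $\sum c_j\,d\psi_j+d(\chi g)$, where $\chi=0$ for $|x|\le\frac32$ and $\chi=1$ for $|x|\ge2$.
\end{proof}

Theorem~\ref{thm/main}(a) applies to the extended forms. Choose $W$ inside $Z$, and choose $p$ from a trivialization that preserves $Z$. The integrals in Eq.~\eqref{eq/res} are unaffected by the exact corrections, so they can be computed with the original local forms. There are two cases.

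If $\Gamma$ meets no cylindrical handle, we use $n$ local rotation forms. By Lemma~\ref{lem/loops}, admissibility, $A$ and $V$ can all be read from loops in $Z$.

If $\Gamma$ meets a cylindrical handle, we use $n-1$ local rotation forms with independent periods on $L_a(v)$. We complete them by $\vartheta_n=h'(x)\,dx$, where $h$ rises from $0$ to $2\pi$ inside that handle. This form has no poles and vanishes on $Z$. Hence only the first $n-1$ entries of the last column of $R_i$ can be nonzero, and $AMA^{-1}=I+\sum R_i$. Take a basis that starts with the $\ell_a^j(v)$, and whose last cycle has $\vartheta_n$-period $2\pi$. Then $A$ is block triangular, and only its block of periods on $L_a(v)$ enters $V$ and $M$. In both cases the whole computation takes place in $U$.

\subsection{Proof of Theorem~\ref{thm/local}}

The map $\Phi$ takes critical points to critical points and $X_{F_j}$ to $X_{F'_j}$. Hence $\Phi^*\tau'=\tau$. We make both systems proper as above, shrinking $U$ and $U'$ accordingly. We then apply Proposition~\ref{prop/handles} to $U$ and to $U'$ with a common ball $D$.

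All critical points over $D$ lie in $U$ and $U'$, and every orbit over $D$ meets these sets. So, if the fibers are connected, the two systems have the same regular values in $D$, and their fibers satisfy the matching condition in (a). The last assertion of (a) thus follows from the first.

\begin{proof}[Proof of (a)]
For each pair of Liouville tori over $v\in D$ with $\Phi(T\cap U)=T'\cap U'$, we construct an isomorphism $\Lambda_T\to\Lambda_{T'}$ that varies continuously along paths of such pairs. Any such family intertwines the monodromies. The two cases below persist along a path.

If neither torus meets a cylindrical handle, Lemma~\ref{lem/loops} gives $\Lambda_T=\Lambda_{T'}$, and we take the identity. Otherwise, exchanging the systems if necessary, we may assume that $T$ meets a cylindrical handle. We then use only the handles of $F$.

\emph{The outer parts are trivial over $D$.} Put
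\[
C=F^{-1}(D)\setminus\inte Z,\qquad C'=F'^{-1}(D)\setminus\Phi(\inte Z).
\]
The set $C$ is the union of the handles. The set $\Phi(Z)$ is closed in $F'^{-1}(D)$, because $F|_Z$ is proper over $D$. So $C'$ is a manifold with boundary $\Phi(\partial Z)$. It contains no critical points, since these are images of critical points of $F$, which lie in $\inte Z$. Thus $F'$ is a proper submersion on $C'$ and on its boundary. By Ehresmann's theorem, $C'$ is a trivial bundle over $D$.

On each cylindrical handle mark the points $e_a(v,0,\pm1)$, and mark their images under $\Phi$ as well. Consider a component $Y$ of $C$ or $C'$ whose fibers contain exactly two marked points. By triviality, we can join these points by arcs in the fibers of $Y$ that depend continuously on $v\in D$. We fix these arcs once and for all. The integral of the time form along them is a continuous function $t_Y:D\to\R^n$.

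\emph{Both tori are chains of slabs.} By Proposition~\ref{prop/handles}(c), all handles met by $T$ are cylindrical and have the same lattice $L=L_a(v)$. The span of $L$ acts on $T$ through an $(n-1)$-torus, and the quotient is a circle. Call the preimage of a closed arc of this circle a \emph{slab}. Then $T$ is a cyclic chain of slabs that lie alternately in $Z$ and in $C$.

The map $\Phi$ is injective and intertwines the vector fields. So $L$ is also a primitive sublattice of $\Lambda_{T'}$, and the slabs of $T\cap Z$ go to slabs of $T'$. By the matching condition, their union is $T'\cap\Phi(Z)$. Hence $T'$ is a cyclic chain of these slabs and of fibers of components of $C'$. The cyclic order may differ from that in $T$.

\emph{Comparison of the lattices.} Let $\nu$ be a linear form on $\R^n$ that vanishes on $L$, with $\nu(\Lambda_T)=\Z$. In each slab of $T\cap Z$, join the two marked points by an arc. Together with the fixed arcs in $C$, these form a loop that crosses every slab once, in the direction of increasing $\nu$. Its period $t$ satisfies $\Lambda_T=L\oplus\Z t$ and $\nu(t)=1$.

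The images under $\Phi$ of the arcs in $Z$, together with the fixed arcs in $C'$, form such a loop in $T'$. Its period $t'$ satisfies $\Lambda_{T'}=L\oplus\Z t'$. The contributions of the arcs in $Z$ cancel in the difference, so
\[
S:=t'-t=\sum_{Y\subset C'}\pm t_Y(v)-\sum_{Y\subset C}\pm t_Y(v).
\]
The sums run over the components met by $T'$ and by $T$, and the signs are chosen so that $\nu(\pm t_Y(v))>0$.

The map $\xi\mapsto\xi+\nu(\xi)S$ is therefore an isomorphism $\Lambda_T\to\Lambda_{T'}$. It does not depend on the arcs chosen in $Z$. It does not depend on the sign of $\nu$ either, since $S$ changes sign with $\nu$. Along a path of pairs, $\nu$ can be chosen continuously, and the components $Y$ and the signs stay the same. So the isomorphism varies continuously, as required.
\end{proof}

\begin{proof}[Proof of (b)]
Here $n-k_a\ge2$ for all $a$, so the set $\R^{k_a}\times\{1\le|x|\le3\}$ is connected. For $(\psi,x)$ in this set, consider the point
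\[
\varphi'^{\,-t_a(v,\psi,x)}\bigl(\Phi(e_a(v,\psi,x))\bigr).
\]
Its derivatives in $\psi$ and $x$ vanish, because $\Phi$ intertwines the vector fields. It is therefore a smooth function $\sigma'_a(v)$ of $v$ alone. Periodicity in $\psi$ shows that $L_a(v)$ fixes $\sigma'_a(v)$. We can thus define $\widetilde\Phi=\Phi$ on $Z$, and
\[
\widetilde\Phi(e_a(v,\psi,x))=\varphi'^{\,t_a(v,\psi,x)}(\sigma'_a(v))\qquad\text{for }|x|<3 .
\]
This is a smooth map $F^{-1}(D)\to F'^{-1}(D)$ that takes $F$ to $F'$ and commutes with the flows. It is symplectic on $\inte Z$. Every orbit meets $\inte Z$ and the flows are symplectic, so $\widetilde\Phi$ is symplectic everywhere.

Thus $\widetilde\Phi$ is a proper local diffeomorphism, and the number of preimages of a point is locally constant. A critical point of $K'$ has exactly one preimage, since its preimages lie in $\Sigma$, where $\widetilde\Phi=\Phi$. As $K'$ is connected, the number of preimages is one on a neighborhood of $K'$. Hence $\widetilde\Phi$ is a symplectomorphism after $D$ is shrunk.

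Any other extension also commutes with the flows. It agrees with $\widetilde\Phi$ on a neighborhood of $\Sigma$, and every orbit close to $K$ meets that neighborhood. This gives uniqueness near $K$.
\end{proof}

\subsection{Sharpness}
\label{sec/sharp}

\begin{proposition}\label{prop/sharp}
Consider Theorem~\ref{thm/local}(a) for systems with connected fibers.
\begin{enumerate}
\item For $n=2$, the conclusion holds when $\Phi$ is only an orientation-preserving diffeomorphism with $F'\circ\Phi=F$.
\item For every $n\ge3$, it can fail for such a diffeomorphism.
\item For $n=4$, it can fail when $\Phi$ is a symplectomorphism with $F'\circ\Phi=F$ between neighborhoods of the unions of the compact orbits of $K$ and $K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As before, the regular values near $\bar v$ agree, and $C$ and $C'$ are trivial bundles over $D$. Let $T$ and $T'$ be regular fibers over the same value.

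Suppose first that one of the singular fibers, say $K$, has no cylindrical orbit. Then $T\cap Z$ is a torus with finitely many disks removed. Any embedding of this surface in a torus is onto in first homology, and its kernel is the radical of the intersection form. The inclusion and $\Phi$ therefore identify $H_1(T;\Z)$ with $H_1(T';\Z)$, compatibly with transport.

Suppose now that both singular fibers have a cylindrical orbit. Then all their regular orbits are cylindrical. This follows from Proposition~\ref{prop/handles}(c), applied to a neighborhood that omits a point from each of two given orbits, and to a regular value supplied by Sard's theorem. Shrink $U$ so that $F$ has at least one handle.

Each half-cylinder $e_a(\{v=\bar v,\ \pm x\ge1\})$ is closed in $K\setminus\Sigma$, and $\Phi$ maps it to a closed half-cylinder in a regular orbit of $K'$. The boundary circle of the image is then essential in that orbit, so it has nonzero $\tau'$-period. By continuity, the circles $\Phi(T\cap\partial Z)$ are essential in $T'$ when $D$ is small. Thus both $T$ and $T'$ are cyclic chains of essential annuli.

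Trivialize $C$ and $C'$ over $D$ so that the trivializations agree under $\Phi$ on the boundary. The two monodromies are then represented by maps that are the identity on $T\cap C$ and $T'\cap C'$. On the remaining annuli they are powers of Dehn twists, conjugate under $\Phi$. Since $\Phi$ preserves the orientation of the fibers, the total exponents agree. So any orientation-preserving isomorphism $H_1(T;\Z)\to H_1(T';\Z)$ that matches the core classes conjugates the two representations.

(b) Take the system $\mathcal Q$ of Section~\ref{sec/quadric} and an integer $q\ge2$. The cyclic group $G\subset\T^2$ generated by $(2\pi/q,2\pi/q)$ acts freely, and $F$ descends to $\mathcal Q/G$. Near the first critical circle over $0$ we have coordinates $(z_1,w_1,J_2,\alpha)$, where $\alpha=\arg z_2$. In these coordinates,
\[
F=\bigl(\tfrac12(|z_1|^2-|w_1|^2),\ J_2,\ \log|1+z_1w_1|\bigr).
\]
The map
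\[
(z_1,w_1,J_2,\alpha)\mapsto(e^{-\ii\alpha}z_1,\,e^{\ii\alpha}w_1,\,J_2,\,q\alpha)
\]
preserves $F$ and the orientation, and its fibers are the $G$-orbits. The second critical circle is treated in the same way. Hence $\mathcal Q/G$ and $\mathcal Q$ have the same oriented smooth germ along their critical sets over $0$.

The period lattice of $\mathcal Q/G$ is obtained from that of $\mathcal Q$ by adjoining $(\gamma_1+\gamma_2)/q$. For the path in Eq.~\eqref{eq/quadric}, the map $M-I$ is therefore divisible by $q$ on the lattice of $\mathcal Q/G$. It is not divisible by $q$ on the lattice of $\mathcal Q$. So the two monodromies are not conjugate. For $n>3$, take the product with $T^*\T^{n-3}$.

(c) Let $\mathcal Q_1=\{zw=u-1\}\subset\C^2\times\C^*$, with the integrals $(\frac12(|z|^2-|w|^2),\log|u|)$. Let $\mathcal Q_2$ be its double cover $u=\tilde u^2$, with the pulled-back symplectic form and integrals. Over a small circle around $0$, the form $d\arg z$ has one polar orbit in $\mathcal Q_1$. This orbit has two lifts in $\mathcal Q_2$, with equal residues. The monodromy numbers are thus $\pm1$ and $\pm2$.

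In $\mathcal Q_1\times\mathcal Q_2$ and in $\mathcal Q_2\times\mathcal Q_1$, the only compact orbits over $0$ are two equilibria. The germ at each of these four points is that of $\mathcal Q_1\times\mathcal Q_1$ at its equilibrium. However, along a path that encircles $0$ in the first factor and is constant in the second, $M-I$ is divisible by $2$ for only one of the two products.
\end{proof}

\section{Noncompact Fibrations}
\label{sec/noncompact}

\subsection{Independence of the Compactification}

For two degrees of freedom and a circle action, Ref.~\cite{EGMS} defines a monodromy for cylinder fibers by gluing their ends over a disk, and relates it to scattering monodromy \cite{BC}. Theorem~\ref{thm/local} gives a definition that needs no symmetry.

Let $F_0$ be an integrable system whose critical points over $\bar v$ form a nonempty compact set $\Sigma$. A \emph{compactification} of $F_0$ at $\bar v$ is a system with compact connected fibers whose germ along its critical set over $\bar v$ is isomorphic, as in Theorem~\ref{thm/local}, to the germ of $F_0$ along $\Sigma$.

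\begin{corollary}\label{cor/noncompact}
All compactifications of $F_0$ at $\bar v$ have isomorphic monodromy representations near $\bar v$. If one of them has no cylindrical orbit over $\bar v$, they are all symplectically isomorphic near their singular fibers.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm/local} to two compactifications.
\end{proof}

By Proposition~\ref{prop/ext}, this common monodromy can be computed from local rotation forms of $F_0$.

\subsection{A Monodromy of Order Four}

Consider $F_0=w^2+z^4:\C^2\to\C=\R^2$, with the symplectic form $\Re(dz\wedge dw)$. The fibers are complex curves, hence Lagrangian, and the origin is the only critical point. In the coordinates $\zeta=1/z$ and $c=F_0$, near the two ends of the fibers,
\[
dz\wedge dw=\pm\tfrac{\ii}2\,(1-c\zeta^4)^{-1/2}\,d\zeta\wedge dc .
\]
Adding the points $\zeta=0$ therefore gives a compactification. The regular orbits of its singular fiber are two planes, so it is unique by Corollary~\ref{cor/noncompact}.

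We take
\[
\vartheta_1=d\arg(\Im z+\ii\Im w),\qquad \vartheta_2=d\arg(\Re z+\ii\Im w).
\]
Their polar sets are the planes $\{(a,b)\}$ and $\{(\ii a,b)\}$, with $a,b\in\R$. On both planes $F_0=a^4+b^2$, so they meet the singular fiber only at the origin.

The first homology of $F_0^{-1}(0)\setminus\{0\}$ is generated by the two circles $(z,w)=(e^{\ii\alpha},\pm\ii e^{2\ii\alpha})$. On these circles the two functions whose arguments we took are $\sin\alpha\pm\ii\cos2\alpha$ and $\cos\alpha\pm\ii\cos2\alpha$. The first is a nowhere zero function of $\sin\alpha$, and the second is a nowhere zero function of $\cos\alpha$. Their winding numbers therefore vanish, and $\vartheta_1,\vartheta_2$ are local rotation forms.

Over the circle $|c|=\varepsilon$, the poles are two curves $P_1,P_2$ given by $a^4+b^2=\varepsilon$. We orient them counterclockwise in the $(a,b)$-plane. They lie in the same fiber and cross transversally at two points, so the polar set is not a manifold. Push them to curves $P_j^-$ in a nearby torus $T_0$ by $(z,w)\mapsto(e^{-\ii\alpha}z,e^{-2\ii\alpha}w)$, with $\alpha>0$ small. On these curves the two functions are linear in $(a,b)$, and the signs of their determinants give
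\[
\frac1{2\pi}\oint_{P_1^-}(\vartheta_1,\vartheta_2)=(1,-1),\qquad
\frac1{2\pi}\oint_{P_2^-}(\vartheta_1,\vartheta_2)=(-1,-1).
\]
The determinant of the four periods is $-8\pi^2$. It also equals $V(T_0)$ times the intersection number of $P_1^-$ and $P_2^-$, which is $0$ or $\pm2$. Hence $T_0$ is admissible and $|V(T_0)|=4\pi^2$.

The form $\vartheta_j$ has residue $\pm2\pi$ around $P_j$. So Eq.~\eqref{eq/simple} gives
\[
R=\begin{pmatrix}-\epsilon_1&-\epsilon_1\\-\epsilon_2&\epsilon_2\end{pmatrix},\qquad\epsilon_1,\epsilon_2\in\{1,-1\}.
\]
The condition $\det(I+R)=\det M=1$ forces $\epsilon_1=1$ and $\epsilon_2=-1$. We conclude that
\[
AMA^{-1}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
in agreement with the known monodromy of Kodaira's fiber of type III \cite{Kodaira}. No nonzero cycle is invariant, so the torus bundle carries no circle action along its fibers, and Eq.~\eqref{eq/old} does not apply.

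\section{Discussion}
\label{sec/discussion}

The residue description of monodromy does not depend on symmetry. Along any closed path of Liouville tori, the monodromy is an ordered product of residue factors, and $\rank(M-I)$ polar tori are necessary and sufficient. Near a singular fiber, the poles can be placed as close to the critical set as we wish. Cylindrical orbits are the only source of semi-global symplectic invariants beyond the germ along the critical set. For connected fibers, even they have no effect on the monodromy.

Two questions are not treated here. We have considered only paths of Liouville tori, so fractional monodromy \cite{ME} lies outside our results. Also, Corollary~\ref{cor/noncompact} concerns germs that have a compactification, and we have not characterized these germs.

\end{document}
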